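\documentclass[reqno, oneside, 12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\SL{{\rm SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\title[Eisenstein series modulo prime powers via interpolation]
{Eisenstein series modulo prime powers via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be prime. For $(p-1)\nmid k$, Ahlgren, Castillo, and Williams
expressed the Eisenstein series $G_k$ modulo $p^m$ in terms of $E_{p-1}$ and $m$
Eisenstein series of small weight. Their argument uses Sun's congruences for
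Bernoulli numbers and a binomial identity established by computer-assisted
creative telescoping. We give a short, self-contained proof which needs neither.
The method also proves their companion congruence for $E_k$ with $(p-1)\mid k$
and $m<p$, as well as the version for arbitrary $m$ which they left open.
\end{abstract}

\maketitle

\section{Introduction}

Define the Bernoulli numbers by $t/(e^t-1)=\sum_{k\geq0}B_kt^k/k!$, and for
$k\geq 2$ set
\begin{equation}\label{eq:Gk}
  G_k:=-\frac{B_k}{2k}+\sum_{n=1}^\infty\sigma_{k-1}(n)q^n
      =-\frac{B_k}{2k}+\sum_{d=1}^\infty d^{k-1}\frac{q^d}{1-q^d}.
\end{equation}
For even $k$ let $E_k:=-\frac{2k}{B_k}G_k$, and put $E_0:=1$. When $k\geq 4$ is
even, $G_k$ and $E_k$ are the two usual normalizations of the Eisenstein series
of weight $k$ on $\SL_2(\Z)$.

Fix a prime $p\geq 5$ and an integer $m\geq 1$. Let $\Z_{(p)}$ be the
localization of $\Z$ at $p$ and let $R:=\Z_{(p)}[\![q]\!]$. Two series are
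congruent modulo $p^m$ if their difference lies in $p^mR$. The Clausen--von
Staudt theorem \cite[\S 9.5]{Cohen} gives
\begin{equation}\label{eq:CvS}
  pB_{p-1}\equiv -1\pmod p,\qquad\text{and hence}\qquad E_{p-1}\equiv 1\pmod p.
\end{equation}

For $(p-1)\nmid k$, the reduction of $G_k$ modulo $p$ depends only on the class
of $k$ modulo $p-1$ (see \cite[\S 1]{Serre}). Ahlgren, Hanson, Raum, and Richter
\cite{AHRR} found an analogue modulo $p^2$, and Ahlgren, Castillo, and Williams
\cite{ACW} then treated all powers of $p$. The main theorem of \cite{ACW}
involves the integers
\begin{equation}\label{eq:H}
  H(m,\alpha,r):=(-1)^{m+1+r}\binom{\alpha-1-r}{m-1-r}\binom{\alpha}{r},
  \qquad 0\leq r\leq m-1,
\end{equation}
where $\binom Xn=X(X-1)\cdots(X-n+1)/n!$. Our purpose is to give a simpler proof
of that theorem.

\begin{theorem}[{\cite[Theorem 1.1]{ACW}}]\label{thm:G}
If the integer $k^*>m$ is not divisible by $p-1$, then for every integer
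$\alpha\geq 0$,
\[
  G_{\alpha(p-1)+k^*}\equiv
  \sum_{r=0}^{m-1}H(m,\alpha,r)\,G_{r(p-1)+k^*}\,E_{p-1}^{\alpha-r}\pmod{p^m}.
\]
\end{theorem}

The same method applies to weights which are divisible by $p-1$.

\begin{theorem}\label{thm:E}
If $k^*\geq 0$ is divisible by $p-1$ and $m\leq\max\{k^*,\,p-1\}$, then for every
integer $\alpha\geq 0$,
\[
  E_{\alpha(p-1)+k^*}\equiv
  \sum_{r=0}^{m-1}H(m,\alpha,r)\,E_{r(p-1)+k^*}\,E_{p-1}^{\alpha-r}\pmod{p^m}.
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The case $k^*=0$ of Theorem~\ref{thm:E} is \cite[Theorem 1.2]{ACW}. The
case $k^*>m$ was proposed on numerical evidence in \cite[\S 6]{ACW}, and we are
not aware of an earlier proof.
\item The proofs show that in both theorems the factor $E_{p-1}^{\alpha-r}$ may
be replaced by $v^{\alpha-r}$ for any $v\in 1+pR$. With $v=1$, the coefficient
of $q$ in Theorem~\ref{thm:E} gives
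\[
  \frac{\alpha(p-1)+k^*}{B_{\alpha(p-1)+k^*}}\equiv
  \sum_{r=0}^{m-1}H(m,\alpha,r)\,\frac{r(p-1)+k^*}{B_{r(p-1)+k^*}}\pmod{p^m}
\]
for multiples $k^*\geq m$ of $p-1$. This is the Bernoulli number congruence left
open in \cite[\S 6]{ACW}.
\end{enumerate}
\end{remarks}

The \emph{factor filtration} $\widetilde\omega_{p^m}(f)$ of \cite{ARR} is the
least weight of a modular form $g\in R$ on $\SL_2(\Z)$ such that
$f\equiv gE_{p-1}^n\pmod{p^m}$ for some $n\geq 0$. In \cite{ACW},
Theorem~\ref{thm:G} is used to bound $\widetilde\omega_{p^m}(G_k)$.
Theorem~\ref{thm:E} yields the bound for $E_k$ predicted there, slightly improved
when $(p-1)\mid m$.

\begin{corollary}\label{cor:filt}
Let $k^*$ be the least multiple of $p-1$ with $k^*\geq m$. Every positive
multiple $k$ of $p-1$ satisfies
\[
  \widetilde\omega_{p^m}(E_k)\leq (m-1)(p-1)+k^*.
\]
\end{corollary}

The only earlier proof of Theorem~\ref{thm:G} known to us is the one in
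\cite{ACW}, which has two stages. First the congruence is proved without the
powers of $E_{p-1}$, using Sun's $p$-regular functions and quoting
\cite[Corollary 4.1]{Sun} for the constant term. Then those powers are inserted
by means of a four-parameter binomial identity \cite[Proposition 3.2]{ACW}, whose
proof uses a computer-generated telescoping certificate and the Chu--Vandermonde
theorem.

We argue instead that, modulo $p^m$, the sequence $r\mapsto G_{r(p-1)+k^*}$ is a
linear combination of the geometric progressions $r\mapsto d^{r(p-1)}$ with
$p\nmid d$, constant term included. Dividing such a progression by $E_{p-1}^r$
gives another progression whose ratio is congruent to $1$ modulo $p$. Modulo
$p^m$ this is a polynomial in $r$ of degree less than $m$, and the theorem is
Lagrange's interpolation formula for that polynomial. There is no second stage,
and \eqref{eq:CvS} is the only fact about Bernoulli numbers or Eisenstein series
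which we use without proof.

Section~\ref{sec:prelim} contains two elementary propositions. Both are classical
in substance, and what is new is the deduction of the theorems from them. We
prove Theorem~\ref{thm:G} in Section~\ref{sec:G}, and Theorem~\ref{thm:E} and its
corollary in Section~\ref{sec:E}.

\section{Preliminaries}\label{sec:prelim}

The first proposition is the desired congruence for a single geometric
progression. The case $u=d^{p-1}$, $v=1$ appears in the proof of
\cite[Proposition 3.1]{ACW}, where it is derived from \cite{Sun}.

\begin{proposition}\label{prop:geom}
If $u,v\in 1+pR$ and $\alpha\geq 0$, then
\[
  u^\alpha\equiv\sum_{r=0}^{m-1}H(m,\alpha,r)\,u^r\,v^{\alpha-r}\pmod{p^m}.
\]
\end{proposition}

\begin{proof}
Separating the factors with $s<r$ from those with $s>r$ shows that
\[
  \prod_{\substack{0\leq s\leq m-1\\ s\neq r}}\frac{\alpha-s}{r-s}
  =\binom{\alpha}{r}\cdot(-1)^{m-1-r}\binom{\alpha-1-r}{m-1-r}=H(m,\alpha,r).
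\]
So for a polynomial $P$ of degree less than $m$, Lagrange's formula reads
\begin{equation}\label{eq:lagrange}
  P(\alpha)=\sum_{r=0}^{m-1}H(m,\alpha,r)P(r).
\end{equation}
Since $v$ is a unit of $R$ we can write $u/v=1+pz$ with $z\in R$. Take
$P(X):=\sum_{j=0}^{m-1}\binom Xj(pz)^j$, which has coefficients in $\Q[\![q]\!]$.
By the binomial theorem, $P(n)\equiv (u/v)^n\pmod{p^m}$ for every integer
$n\geq 0$. As the $H(m,\alpha,r)$ are integers, we may substitute this in
\eqref{eq:lagrange}. Multiplying by $v^\alpha$ gives the result.
\end{proof}

The second proposition will put the constant term of \eqref{eq:Gk} in the same
shape as the other terms. It is a version of Voronoi's congruence
\cite[\S 9.5]{Cohen} with unspecified coefficients. The generating function in
the proof is the one used in a standard proof of Kummer's congruence
\cite[Chapter 5, \S 8]{BS}, and the approach goes back to Kummer \cite{Kummer}.

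\begin{proposition}\label{prop:bern}
Let $a\geq 2$ be an integer prime to $p$. There are $c_1,c_2,\ldots\in\Z_{(p)}$,
all but finitely many zero, such that for all $k\geq 2$,
\[
  b(k):=(a^k-1)\frac{B_k}{k}\equiv\sum_{d\geq 1}c_d\,d^{k-1}\pmod{p^m}.
\]
\end{proposition}

\begin{proof}
Let $Q(x):=(1+x+\dots+x^{a-1})/a\in\Z_{(p)}[x]$, so that $Q(1)=1$, and let
\[
  F(x):=\frac{a}{x^a-1}-\frac1{x-1}=\frac{1-Q(x)}{x-1}\cdot\frac1{Q(x)}.
\]
Since $x-1$ divides $1-Q$, the product $Q^{p^m}F$ is a polynomial
$\sum_{d\geq 0}c_dx^d\in\Z_{(p)}[x]$. By the definition of $B_k$ we have
$F(e^t)=\sum_{k\geq1}b(k)\,t^{k-1}/(k-1)!$. In other words,
$b(k)=(D^{k-1}F)(1)$, where $D:=x\frac{d}{dx}$.

The ring $S:=\Z_{(p)}[x,1/Q]$ contains $F$ and is stable under $D$, and
$D(Q^{p^m})\in p^mS$. The product rule therefore gives
\[
  Q^{p^m}D^{k-1}F\equiv D^{k-1}\bigl(Q^{p^m}F\bigr)
  =\sum_{d\geq 1}c_d\,d^{k-1}x^d\pmod{p^mS}.
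\]
Now set $x=1$. This maps $S$ into $\Z_{(p)}$ because $Q(1)=1$, and the
proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:G}}\label{sec:G}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Apply Proposition~\ref{prop:bern} with $a:=g^{p^{m-1}}$, where $g>0$ is a
primitive root modulo $p$. Since $a\equiv g\pmod p$ and $(p-1)\nmid k^*$, the
integer $\lambda:=a^{k^*}-1$ is prime to $p$. Let $k=r(p-1)+k^*$ with $r\geq 0$.
Since $a^{p-1}\equiv 1\pmod{p^m}$ we have $a^k-1\equiv\lambda\pmod{p^m}$, so
\eqref{eq:Gk} becomes
\begin{equation}\label{eq:Gsum}
  G_k\equiv\sum_{d\geq 1}d^{k-1}C_d\pmod{p^m},\qquad\text{where}\quad
  C_d:=\frac{q^d}{1-q^d}-\frac{c_d}{2\lambda}\in R.
\end{equation}
The $C_d$ do not depend on $r$, and each power of $q$ occurs in only finitely
many of them. The terms with $p\mid d$ vanish modulo $p^m$ because $k-1\geq m$.
Hence
\begin{equation}\label{eq:Ggeom}
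  G_{r(p-1)+k^*}\equiv\sum_{p\nmid d}d^{k^*-1}C_d\,\bigl(d^{p-1}\bigr)^r\pmod{p^m}
  \qquad\text{for all $r\geq 0$}.
\end{equation}
For $p\nmid d$, Fermat's theorem and \eqref{eq:CvS} allow us to take $u=d^{p-1}$
and $v=E_{p-1}$ in Proposition~\ref{prop:geom}. Multiply the resulting congruence
by $d^{k^*-1}C_d$ and sum over $d$. By \eqref{eq:Ggeom}, this is the theorem.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Formula \eqref{eq:Gsum} is an elementary counterpart modulo $p^m$ of the
description of Eisenstein series as moments of a $p$-adic measure (see
\cite{Serre,Katz}).
\item Although we do not need it, the identity \cite[Proposition 3.2]{ACW} is
also a case of \eqref{eq:lagrange}. Indeed, for $j\geq 1$ and
$0\leq s\leq m-j-1$, the polynomial $P(X)=\binom{\alpha-X}{j}H(m-j,X,s)$ has
degree $m-1$ and vanishes at $X=\alpha$.
\end{enumerate}
\end{remarks}

\section{Proof of Theorem~\ref{thm:E} and Corollary~\ref{cor:filt}}\label{sec:E}

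In $E_k$ the Bernoulli number occurs in the denominator. We invert it with
Euler's theorem, a device taken from the proof of \cite[Proposition 4.1]{ACW}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Apply Proposition~\ref{prop:bern} with $a:=1+p$. Let $k=r(p-1)+k^*$ with
$r\geq 0$, and suppose first that $k>0$. Then $k\geq\max\{k^*,p-1\}\geq m$. The
proposition and Fermat's theorem give $b(k)\equiv b(p-1)\pmod p$. Since
$a^{p-1}\equiv 1+p(p-1)\pmod{p^2}$, it follows from \eqref{eq:CvS} that
\[
  b(p-1)=\frac{a^{p-1}-1}{p(p-1)}\cdot pB_{p-1}\equiv-1\pmod p.
\]
So $b(k)$ is a unit of $\Z_{(p)}$, and Euler's theorem gives
\[
  \frac1{b(k)}\equiv\Bigl(\sum_{d\geq 1}c_d\,d^{k-1}\Bigr)^{\phi(p^m)-1}
  =\sum_{n\geq 1}e_n\,n^{k-1}\pmod{p^m}.
\]
The last sum is the finite sum obtained by multiplying out, and its coefficients
$e_n\in\Z_{(p)}$ do not depend on $k$. As $k/B_k=(a^k-1)/b(k)$, we find that
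\[
  E_k\equiv 1-2(a^k-1)\sum_{n,d\geq 1}e_n\,(nd)^{k-1}\frac{q^d}{1-q^d}\pmod{p^m}.
\]
If $p\mid nd$ then $(a^k-1)(nd)^{k-1}$ is divisible by $p^k$, and hence by $p^m$.
Therefore
\begin{equation}\label{eq:Egeom}
  E_k\equiv 1-\sum_{p\nmid nd}\frac{2e_n}{nd}\,\frac{q^d}{1-q^d}\,
  \Bigl((a\,nd)^k-(nd)^k\Bigr)\pmod{p^m}.
\end{equation}
This holds for $k=0$ as well, since both sides are then equal to $1$.

Thus \eqref{eq:Egeom} expresses $E_{r(p-1)+k^*}$ modulo $p^m$, for all $r\geq 0$,
as a fixed $R$-linear combination of progressions $u^r$, where $u$ is $1$,
$(nd)^{p-1}$, or $(a\,nd)^{p-1}$. Each such $u$ is congruent to $1$ modulo $p$,
and each power of $q$ occurs in only finitely many terms. Applying
Proposition~\ref{prop:geom} with $v=E_{p-1}$ to every term proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filt}]
There is nothing to prove if $k\leq (m-1)(p-1)+k^*$. Otherwise
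$k=\alpha(p-1)+k^*$ with $\alpha\geq m$. The right side in Theorem~\ref{thm:E} is
then $E_{p-1}^{\alpha-m+1}$ times a modular form in $R$ of weight
$(m-1)(p-1)+k^*$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACW}
S.~Ahlgren, C.~Castillo, and C.~Williams,
\emph{Eisenstein series modulo prime powers}, arXiv:2509.02427 (2025).

\bibitem{AHRR}
S.~Ahlgren, M.~Hanson, M.~Raum, and O.~K. Richter,
\emph{Eisenstein series modulo $p^2$}, arXiv:2502.16917 (2025).

\bibitem{ARR}
S.~Ahlgren, M.~Raum, and O.~K. Richter,
\emph{Theta cycles of modular forms modulo $p^2$}, arXiv:2604.06049 (2026).

\bibitem{BS}
Z.~I. Borevich and I.~R. Shafarevich,
\emph{Number theory}, Academic Press, New York, 1966.

\bibitem{Cohen}
H.~Cohen,
\emph{Number theory. Vol.~II: Analytic and modern tools},
Graduate Texts in Mathematics 240, Springer, New York, 2007.

\bibitem{Katz}
N.~M. Katz,
\emph{The Eisenstein measure and $p$-adic interpolation},
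Amer. J. Math. \textbf{99} (1977), 238--311.

\bibitem{Kummer}
E.~E. Kummer,
\emph{\"Uber eine allgemeine Eigenschaft der rationalen
Entwickelungsco\"efficienten einer bestimmten Gattung analytischer Functionen},
J. Reine Angew. Math. \textbf{41} (1851), 368--372.

\bibitem{Serre}
J.-P. Serre,
\emph{Formes modulaires et fonctions z\^eta $p$-adiques},
in Modular functions of one variable III, Lecture Notes in Math. 350,
Springer, Berlin, 1973, 191--268.

\bibitem{Sun}
Z.-H. Sun,
\emph{Congruences concerning Bernoulli numbers and Bernoulli polynomials},
Discrete Appl. Math. \textbf{105} (2000), 193--223.

\end{thebibliography}

\end{document}
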